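\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\Frac}{\mathrm{Frac}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathit{GL}}
\newcommand{\SL}{\mathit{SL}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Congruences of Drinfeld modular forms]{The Tate-Drinfeld exponential and congruences of Drinfeld modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\wp$ be a prime of degree $d$ of $\bF_q[t]$, where $\bF_q$ has characteristic $p$. Hattori proved that a congruence modulo $\wp^n$ between Drinfeld modular forms which are non-zero modulo $\wp$ forces a congruence of weights modulo $(q^d-1)p^{\lceil\log_p(n)\rceil}$. We give a short proof which uses no duality theory and no moduli schemes. It rests on computing the valuation, at a supersingular point, of one coefficient of the Tate-Drinfeld exponential. We also reprove his theorem that forms of level $\Gamma_1(\frn)\cap\Gamma_0(\wp)$ are $\wp$-adic forms of level $\Gamma_1(\frn)$, now for every $\frn$ prime to $\wp$.
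\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two theorems lie at the base of Serre's theory of $p$-adic modular forms \cite{Serre}: forms with congruent expansions have congruent weights, and forms of level $\Gamma_0(p)$ are $p$-adic limits of forms of level one. Katz \cite{Katz} explained both through the geometry of modular curves. For Drinfeld modular forms, Serre's definition was taken up by Goss \cite{Goss_v} and Vincent \cite{Vincent}, and Hattori \cite{Hattori} proved the analogues of the two theorems with tame level $\Gamma_1(\frn)$.

Hattori follows Katz. This requires Taguchi's duality over a general base, canonical subgroups, a Hodge-Tate map, compactified integral models of Drinfeld modular curves, a Riemann-Hilbert correspondence modulo $\wp^n$ and the monodromy of the whole Igusa tower. The purpose of this paper is to prove his two theorems without these tools.

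Let $q$ be a power of a prime $p$ and put $A=\bF_q[t]$. Fix a monic irreducible $\wp\in A$ of degree $d$ and a monic $\frn\in A$ prime to $\wp$. Let $\Gamma\subseteq\GL_2(A)$ be any subgroup containing the matrices $\left(\begin{smallmatrix}1&*\\0&1\end{smallmatrix}\right)$ and the kernel $\Gamma(\frn)$ of $\SL_2(A)\to\SL_2(A/(\frn))$. The case treated in \cite{Hattori} is $\Gamma=\Gamma_1(\frn)$. We write $f_\infty(x)$ for the expansion of a form $f$ at $\infty$, normalized as in \cite{Gek_Coeff}, and put $l_p(n)=\lceil\log_p(n)\rceil$ for any integer $n\geq1$.

\begin{thm}[Corollary to Theorem \ref{Weight}]\label{MainWeight}
Let $f_1$ and $f_2$ be Drinfeld modular forms of level $\Gamma$, weights $k_1$ and $k_2$ and arbitrary types, whose expansions lie in $A_{(\wp)}[[x]]$. If
\[
(f_1)_\infty(x)\equiv(f_2)_\infty(x)\bmod\wp^n,\qquad (f_1)_\infty(x)\not\equiv0\bmod\wp,
\]
then $k_1\equiv k_2\bmod(q^d-1)p^{l_p(n)}$.
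\end{thm}

\begin{thm}[Theorem \ref{Trace}]\label{MainLimit}
Let $f$ be a Drinfeld modular form of level $\Gamma\cap\Gamma_0(\wp)$, weight $k$ and type $m$ with $f_\infty(x)\in A_{(\wp)}[[x]]$. Then there are forms $h_r$ of level $\Gamma$, weight $k+(q^d-1)p^r$ and type $m$ whose expansions lie in $A_{(\wp)}[[x]]$ for large $r$ and converge to $f_\infty(x)$ in the $\wp$-adic topology.
\end{thm}

These contain \cite[Theorems 1.1 and 1.2]{Hattori}. For the second, \cite{Hattori} assumes that $\frn$ has a prime factor of degree prime to $q-1$, which we do not need. For the first, the arXiv version of \cite{Hattori} prints the non-vanishing condition modulo $\wp^n$. It has to be read modulo $\wp$, as it is used in the proof there. Remark \ref{Sharp} gives a counterexample to the literal reading and the optimal statement under that weaker condition.

The idea of the proof of Theorem \ref{MainWeight} is as follows. Conjugating the Tate-Drinfeld module $t+g\tau+\Delta\tau^2$ by $\delta=\Delta^{1/(q^2-1)}$ brings it to the shape $t+y\tau+\tau^2$. A congruence between $f_1$ and $f_2$ says that $\delta^{k_1-k_2}$ is $\wp$-adically close to an element of a field $L$ generated by $y$ and torsion points of order prime to $\wp$. Modulo $\wp$, this field is unramified over the affine $y$-line. On the other hand, let $e_d$ be the coefficient of $X^{q^d}$ in the Tate-Drinfeld exponential. The functional equation of the exponential shows that, at a supersingular value of $y$, the reductions of $\delta$ and $e_d$ have valuations
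\[
-\frac{1}{q^d-1}\quad\text{and}\quad-\frac{q^d+1}{q^d}.
\]
The first denominator gives the factor $q^d-1$. The second gives the factor $p^{l_p(n)}$ for all $n$ at once, because $\wp e_d$ is a polynomial in $y$ and $\delta$, and extracting a $p$-th root divides the precision of a congruence exactly by $p$.

Several ideas come from earlier work. For $n=1$ and level one, Theorem \ref{MainWeight} is due to Gekeler \cite[Corollary (12.5)]{Gek_Coeff}. Reducing all $n$ to a single series satisfying an Artin-Schreier equation is the strategy of Serre \cite[\S1]{Serre}, and $e_d$ plays the role of his $(E_{p-1}-1)/p$. The use of ramification at a supersingular point goes back to Igusa \cite{Igusa}, and it also underlies the monodromy theorems in \cite{Katz,Hattori}. See \cite{NR} for Igusa towers in higher rank. Our use of torsion points to control fields of definition imitates \cite[Chapter 6]{Shimura}. The contribution of this paper is the direct passage, through $e_d$, from a congruence of expansions to ramification.

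For Theorem \ref{MainLimit} we claim no new method. We use the trace argument of Serre \cite[\S3]{Serre}, which Vincent \cite[Theorem 4.1]{Vincent} adapted to $\Gamma=\GL_2(A)$ and Valentino \cite[Proposition 4.2]{Valentino} to $\Gamma=\Gamma_0(\frn)$. We build the auxiliary form from torsion points, and we prove the rationality and boundedness of expansions which the argument needs.

The paper is arranged as follows. In \S\ref{SecForms} we recall the classical analytic facts that we use and express modular forms by torsion points. In \S\ref{SecRam} we compute the two valuations above. The main theorems are deduced in \S\ref{SecMain}.

\section{Drinfeld modular forms and torsion points}\label{SecForms}

Put $K=\bF_q(t)$, $Q=q^d$ and $|a|=q^{\deg(a)}$ for $0\neq a\in A$. We identify an $\bF_q$-linear series $\sum c_iX^{q^i}$ with $\sum c_i\tau^i$, so that products mean composition and $\tau c=c^q\tau$. Let $\bC_\infty$ be the completed algebraic closure of $\bF_q((1/t))$ and $\Omega$ the Drinfeld upper half plane. The Carlitz module is given by $C_t=t+\tau$. We denote its exponential by $e_C$ and its lattice by $\tilde\pi A$.

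\subsection{Expansions}

Fix a non-constant monic $N\in A$. For $z\in\Omega$, put
\begin{equation}\label{EqnXU}
u=\frac{1}{e_C(\tilde\pi z/N)},\qquad x=\frac{1}{e_C(\tilde\pi z)}=\frac{1}{C_N(1/u)}\in u^{|N|}(1+uA[[u]]).
\end{equation}
Let $I$ be an $A$-submodule of $\bC_\infty$. By (\ref{EqnXU}) and induction on the degree, a power series in $x$ has all its coefficients in $I$ if and only if its expansion in $u$ does. Hence rationality, integrality and congruences can be tested with $u$ in place of $x$.

For $\sigma=(\sigma_{ij})\in\GL_2(A)$ and a weight $k$, write
\[
(f|\sigma)(z)=(\sigma_{21}z+\sigma_{22})^{-k}f(\sigma z).
\]
Let $\Gamma'\subseteq\GL_2(A)$ be a subgroup containing $\Gamma(N)$. A form of level $\Gamma'$, weight $k$ and type $m$ is a rigid analytic function $f$ on $\Omega$ such that $f|\sigma=\det(\sigma)^{-m}f$ for $\sigma\in\Gamma'$ and every $f|\sigma$ with $\sigma\in\GL_2(A)$ has an expansion in $\bC_\infty[[u]]$. A form is determined by its expansion, and we use the same letter for both.

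For $b\in A/(N)$ put $\zeta_b=e_C(\tilde\pi b/N)$. These are the roots of the monic separable polynomial $C_N(X)$. Thus $F=K(\zeta_1)$ is Galois over $K$, and each element of $\Gal(F/K)$ acts by $\zeta_b\mapsto\zeta_{cb}$ for some $c\in(A/(N))^\times$. Extend the $\wp$-adic valuation to a valuation $v$ of $F$ with $v(\wp)=1$. Let $\cO$ be its valuation ring and $\kappa$ its residue field. Put
\[
B=\cO[[u]][1/\wp],\qquad v\Big(\sum c_iu^i\Big)=\min_i v(c_i).
\]
This defines a valuation of $\Frac(B)$ with residue field $\kappa((u))$.

\subsection{The Tate-Drinfeld exponential}

Let $\exp_z$ be the exponential of the lattice $\tilde\pi(Az+A)$, and let $\phi_t=t+g\tau+\Delta\tau^2$ be the associated Drinfeld module. We quote two classical facts about level one (\cite{Goss_MF}, \cite[\S\S5--6]{Gek_Coeff}). First, $g$ and $\Delta$ have weights $q-1$ and $q^2-1$, and they generate the graded $\bC_\infty$-algebra of forms of level $\GL_2(A)$ and type $0$. Second,
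\begin{equation}\label{EqnGD}
g\in1+xA[[x]],\qquad\Delta\in-x^{q-1}(1+xA[[x]]).
\end{equation}

The Tate-Drinfeld exponential is the $\bF_q$-linear series
\[
e(X)=X\prod_{0\neq c\in A}\Big(1-\frac{X}{C_c(1/x)}\Big)=\sum_{i\geq0}e_iX^{q^i}.
\]
Here $e_0=1$, and $e_i\in A[[x]]$ since $1/C_c(1/x)\in x^{|c|}A[[x]]$. We have $\exp_z=e\circ e_C$, as both sides are entire with the same zeros and with derivative one. Therefore
\begin{equation}\label{EqnFunc}
e\,C_a=\phi_a\,e\qquad(a\in A).
\end{equation}

For a non-zero row vector $\alpha=(a,b)\in(A/(N))^2$, put
\[
\xi_\alpha(z)=\exp_z(\tilde\pi(az+b)/N),\qquad E_\alpha=1/\xi_\alpha.
\]
The $\xi_\alpha$ are the distinct non-zero roots of $\phi_N(X)$. Rescaling the lattice gives $E_\alpha|\sigma=E_{\alpha\sigma}$ in weight one. Representing $a$ by a polynomial of degree less than $\deg(N)$, we have
\begin{equation}\label{EqnXi}
\xi_{(a,b)}=Z\prod_{0\neq c\in A}\Big(1-\frac{Z}{C_{cN}(1/u)}\Big),\qquad Z=C_a(1/u)+\zeta_b,
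\end{equation}
and hence
\begin{equation}\label{EqnXiUnit}
\xi_{(a,b)}\in u^{-|a|}\cO[[u]]^\times\quad(a\neq0),\qquad
\xi_{(0,b)}\in\zeta_b(1+\zeta_bu\cO[[u]]).
\end{equation}
So $E_\alpha$ is a form of level $\Gamma(N)$ and weight one, with expansion in $B$.

\begin{lem}\label{Quotient}
Let $f$ be a form of level $\Gamma(N)$ with expansion in $F[[u]]$. Then $fS=R$ for some forms $R$ and $S\neq0$ which are isobaric polynomials over $F$ in $g$, $\Delta$ and the $E_\alpha$.
\end{lem}
\begin{proof}
The graded ring $\cM$ of forms of level $\Gamma(N)$ is a domain. The finite group $G=\GL_2(A)/\Gamma(N)$ acts on it with invariants $\bC_\infty[g,\Delta]$. Thus $\Frac(\cM)$ is Galois over $\bC_\infty(g,\Delta)$, and $G$ surjects onto the Galois group. A matrix fixing every $E_\alpha$ is congruent to $1$ modulo $N$, and so lies in $\Gamma(N)$. Hence $\Frac(\cM)$ is generated over $\bC_\infty$ by $g$, $\Delta$ and the $E_\alpha$. Taking homogeneous components, we get a relation $fS=R$ as required, but with coefficients in $\bC_\infty$.

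Choose an $F$-linear map $\bC_\infty\to F$ which does not kill every coefficient of the expansion of $S$. Apply it coefficientwise to the expansion of $fS=R$. Since $f$, $g$, $\Delta$ and the $E_\alpha$ lie in $F[[u]]$, this gives a relation over $F$.
\end{proof}

\section{Ramification at a supersingular point}\label{SecRam}

Throughout this section $N$ is prime to $\wp$. Extend $v$ to an algebraic closure $\bK$ of $\Frac(B)$. A bar denotes the residue class of an integral element, or the residue field of a valued field. We will use the following standard fact.

\begin{lem}\label{Unram}
Let $M$ be a discretely valued field, and let $\beta$ be an element of a valued extension of $M$. Suppose that $\beta$ is a root of a monic polynomial over the valuation ring $\cO_M$ with separable reduction. Then $M(\beta)$ has the same value group as $M$, and its residue field is $\bar M(\bar\beta)$.
\end{lem}
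\begin{proof}
The minimal polynomial of $\beta$ also has integral coefficients and separable reduction. Thus $\cO_M[\beta]$ modulo a uniformizer of $M$ is a product of fields. So the localizations of $\cO_M[\beta]$ at its maximal ideals are discrete valuation rings with this same uniformizer. The valuation ring of $M(\beta)$ dominates one of them, and hence equals it.
\end{proof}

\subsection{The monic model}

Choose $\delta\in\bK$ with $\delta^{q^2-1}=\Delta$, and put
\[
y=g/\delta^{q-1},\qquad\psi_a=\delta\phi_a\delta^{-1},\qquad\ve=\delta e=\sum_{i\geq0}\ve_i\tau^i.
\]
Then $\psi_t=t+y\tau+\tau^2$ and $\ve_0=\delta$, and (\ref{EqnFunc}) becomes
\begin{equation}\label{EqnFuncMonic}
\ve\,C_a=\psi_a\,\ve\qquad(a\in A).
\end{equation}
By (\ref{EqnGD}) we have $v(\delta)=v(y)=0$, so that $v(\ve_i)\geq0$. Moreover $\bar\delta$ and $\bar y$ are each transcendental over $\kappa$, since $\bar\Delta$ and $\bar y^{q+1}=\bar g^{q+1}/\bar\Delta$ have non-zero order in $\kappa((u))$.

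Let $L\subseteq\bK$ be the field generated over $F(y)$ by the elements $\delta\xi_\alpha$. Dividing the relation of Lemma \ref{Quotient} by a power of $\delta$, we see that
\begin{equation}\label{EqnInL}
f/\delta^k\in L
\end{equation}
for every form $f$ of level $\Gamma(N)$ and weight $k$ with expansion in $B$.

The coefficient of $\tau^i$ in (\ref{EqnFuncMonic}) for $a=t$ gives, with $\ve_{-1}=0$,
\begin{equation}\label{EqnRec}
(t^{q^i}-t)\ve_i=y\ve_{i-1}^q+\ve_{i-2}^{q^2}-\ve_{i-1}\qquad(i\geq1).
\end{equation}
Now $v(t^{q^i}-t)$ is $1$ if $d\mid i$ and $0$ otherwise. Hence $\ve_i\in A_{(\wp)}[y,\delta]$ for $i<d$, and
\begin{equation}\label{EqnP}
\wp\,\ve_d=P(\delta)\quad\text{for some }P(X)\in A_{(\wp)}[y][X].
\end{equation}

The next lemma is well known (cf.\ \cite{Gek_Moduln}). The polynomial $b_0$ in it is the Hasse invariant of $\bar\psi$.

\begin{lem}\label{Hasse}
We have $C_\wp\equiv\tau^d\bmod\wp$ and
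\[
\bar\psi_\wp=(b_0+b_1\tau+\cdots+b_{d-1}\tau^{d-1}+\tau^d)\tau^d,\qquad b_i\in\kappa[\bar y].
\]
Moreover, $b_0$ divides $b_1,\ldots,b_{d-1}$ and $\bar y^{Q^2}-\bar y$. In particular, it is squarefree.
\end{lem}
\begin{proof}
Over an $A/(\wp)$-algebra, suppose that a polynomial in $\tau$ with lowest non-zero term $c\tau^i$ commutes with one whose constant term is $t$. Then $(t^{q^i}-t)c=0$, and so $d\mid i$. The reductions of $C_\wp$ and $\psi_\wp$ are monic of degrees $d$ and $2d$ with no constant term, which gives the first two assertions. Over $\kappa[\bar y]/(b_0)$, the same remark gives $\bar\psi_\wp=\tau^{2d}$. This commutes with $t+\bar y\tau+\tau^2$, so $\bar y^{Q^2}=\bar y$ in that ring.
\end{proof}

\subsection{Two valuations}

\begin{prop}\label{Key}
\begin{enumerate}
\item\label{KeyTame} If $k\in\bZ$ and $\bar\delta^k\in\bar L$, then $Q-1$ divides $k$.
\item\label{KeyWild} For every $s\geq0$, we have $\bar\ve_d^{\,p^s}\notin\bar L(\bar\delta)$.
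\end{enumerate}
\end{prop}
\begin{proof}
By Lemma \ref{Hasse}, the reduction of (\ref{EqnFuncMonic}) for $a=\wp$ is $\bar\ve\tau^d=\bar\psi_\wp\bar\ve$. The coefficients of $\tau^d$ and $\tau^{2d}$ give
\[
\bar\delta=b_0\bar\delta^Q,\qquad
\bar\ve_d=b_0\bar\ve_d^{\,Q}+\sum_{0<i<d}b_i\bar\ve_{d-i}^{\,Qq^i}+\bar\delta^{Q^2}.
\]
Dividing by $\bar\delta$ and using $\ve_d=\delta e_d$, we obtain $b_0\bar\delta^{Q-1}=1$ and
\begin{equation}\label{EqnAS}
\bar e_d-\bar e_d^{\,Q}=\bar\delta^{Q^2-1}+\bar\delta^{-1}\sum_{0<i<d}b_i\bar\ve_{d-i}^{\,Qq^i}.
\end{equation}

Since $\bar\delta$ is transcendental over $\kappa$, the polynomial $b_0$ is not constant. Let $w$ be the normalized valuation of $\kappa(\bar y)$ at an irreducible factor of $b_0$, and extend it to $\bar\bK$. Lemma \ref{Hasse} gives $w(b_0)=1$ and $w(b_i)\geq1$ for $0<i<d$. In particular,
\[
w(\bar\delta)=-\frac{1}{Q-1}.
\]

As $\bar y$ is transcendental, $v$ is discrete on $F(y)$ with residue field $\kappa(\bar y)$. The $\delta\xi_\alpha$ are roots of $\psi_N(X)\in A[y][X]$, which is monic and has derivative $N\in\cO^\times$. By Lemma \ref{Unram} for $v$, the field $L$ is discretely valued and $\bar L$ is generated over $\kappa(\bar y)$ by roots of $\bar\psi_N(X)$. By the same lemma for $w$, we have $w(\bar L^\times)=\bZ$. This proves (\ref{KeyTame}). Since $[\bar L(\bar\delta):\bar L]\leq Q-1$, it also shows that the value group of $w$ on $\bar L(\bar\delta)$ is $\frac{1}{Q-1}\bZ$.

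By (\ref{EqnRec}) and induction, $w(\bar\ve_j)\geq q^jw(\bar\delta)$ for $j<d$. Thus
\[
w(b_i\bar\ve_{d-i}^{\,Qq^i})\geq1+Q^2w(\bar\delta)\qquad(0<i<d).
\]
So the right-hand side of (\ref{EqnAS}) has the valuation of its first term, namely $(Q^2-1)w(\bar\delta)=-(Q+1)$. This is negative, and therefore
\[
w(\bar e_d)=-\frac{Q+1}{Q}\notin\frac{1}{Q-1}\bZ.
\]
Hence $\bar e_d\notin\bar L(\bar\delta)$. On the other hand, (\ref{EqnAS}) is a separable equation for $\bar e_d$ over $\bar L(\bar\delta)$. It follows that no $\bar e_d^{\,p^s}$ lies in this field, which proves (\ref{KeyWild}).
\end{proof}

\section{$\wp$-adic consequences}\label{SecMain}

\subsection{Congruence of weights}

\begin{thm}\label{Weight}
Let $N$ be prime to $\wp$ and $n\geq1$. Let $f_1$ and $f_2$ be non-zero forms of level $\Gamma(N)$ and weights $k_1$ and $k_2$, with expansions in $B$. If $v(f_1-f_2)\geq v(f_1)+n$, then
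\[
k_1\equiv k_2\bmod(q^d-1)p^{l_p(n)}.
\]
\end{thm}
\begin{proof}
We have $v(f_1)=v(f_2)$, so by symmetry we may assume that $k=k_1-k_2$ is positive. By (\ref{EqnInL}), the element $h=\delta^kf_2/f_1$ lies in $L$. It satisfies
\[
v(\delta^k-h)\geq n.
\]
Thus $v(h)=0$ and $\bar\delta^k=\bar h\in\bar L$. Proposition \ref{Key} (\ref{KeyTame}) shows that $Q-1$ divides $k$.

Write $k=p^sk'$ with $p\nmid k'$. It remains to show $p^s\geq n$, so suppose that $p^s<n$. The polynomial $X^k-h$ has $k'$ distinct roots in $\bK$. Each has multiplicity $p^s$, and their residue classes are distinct. Evaluating its factorization at $\delta$, we find a root $\delta_0$ with
\[
v(\delta-\delta_0)\geq n/p^s>1.
\]
By (\ref{EqnP}), the element $P(\delta_0)/\wp$ is integral with residue class $\bar\ve_d$. Its $p^s$-th power lies in $L(\delta_0^{p^s})$. Since $\delta_0^{p^s}$ is a root of $X^{k'}-h$, Lemma \ref{Unram} shows that this field has residue field $\bar L(\bar\delta^{p^s})$. Hence $\bar\ve_d^{\,p^s}\in\bar L(\bar\delta)$, contradicting Proposition \ref{Key} (\ref{KeyWild}).
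\end{proof}

To obtain Theorem \ref{MainWeight}, take for $N$ any non-constant monic multiple of $\frn$ prime to $\wp$. A form of level $\Gamma$ and any type is a form of level $\Gamma(N)$, and by (\ref{EqnXU}) the hypotheses say that $v(f_1)=0$ and $v(f_1-f_2)\geq n$.

\begin{rmk}\label{Sharp}
Suppose only that $f_1\equiv f_2\not\equiv0\bmod\wp^n$ in $A_{(\wp)}[[x]]$, and put $\nu=v(f_1)<n$. Then Theorem \ref{Weight} gives
\[
k_1\equiv k_2\bmod(q^d-1)p^{l},\qquad l=l_p(n-\nu).
\]
This is optimal. Indeed, there is a form $g_d$ of level one and weight $q^d-1$ with expansion in $1+\wp A[[x]]$ \cite[\S6]{Gek_Coeff}, and we may take $f_1=\wp^\nu$ and $f_2=\wp^\nu g_d^{p^l}$. For $\nu=n-1\geq1$, this example shows that the non-vanishing modulo $\wp$ in Theorem \ref{MainWeight} cannot be replaced by non-vanishing modulo $\wp^n$.

Theorem \ref{MainWeight} also extends to linear combinations of $A_{(\wp)}$-integral forms of a given weight with scalars in the completion of $A_{(\wp)}$. It suffices to approximate the scalars modulo $\wp^n$.
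\end{rmk}

\subsection{Forms of level $\Gamma\cap\Gamma_0(\wp)$}

From now on we use the notation of \S\ref{SecForms} with $N=\frn\wp$. The group $\Gal(F/K)$ acts on $F((u))$ through the coefficients. If $\rho\in\Gal(F/K)$ acts by $\zeta_b\mapsto\zeta_{cb}$, put $D_\rho=\left(\begin{smallmatrix}1&0\\0&c\end{smallmatrix}\right)\in\GL_2(A/(N))$. Then (\ref{EqnXi}) gives $\rho(E_\alpha)=E_{\alpha D_\rho}$.

\begin{lem}\label{Cusps}
Let $f$ be a form of level $\Gamma(N)$ with expansion in $K[[u]]$, and let $\sigma\in\GL_2(A)$.
\begin{enumerate}
\item\label{CuspsBdd} The expansion of $f|\sigma$ lies in $B$.
\item\label{CuspsGal} If $\rho\in\Gal(F/K)$ and $\sigma'\in\GL_2(A)$ satisfy $\sigma D_\rho\equiv D_\rho\sigma'\bmod N$, then $\rho(f|\sigma)=f|\sigma'$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $fS=R$ as in Lemma \ref{Quotient}. Since $\sigma$ permutes the $E_\alpha$, we have $f|\sigma=(R|\sigma)/(S|\sigma)\in\Frac(B)$. The elementary symmetric functions of the forms $f|\eta$, for $\eta\in\GL_2(A)/\Gamma(N)$, are therefore isobaric polynomials in $g$ and $\Delta$ with expansions in $F((u))$. Applying an $F$-linear projection $\bC_\infty\to F$, we see that they lie in $F[g,\Delta]\subseteq B$. So $f|\sigma$ is integral over $B$. This ring is normal, being a localization of the regular ring $\cO[[u]]$, and (\ref{CuspsBdd}) follows. (Normality is used in the same way in \cite[Proposition 5.1]{Dalal}.)

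Applying $\rho$ to $fS=R$ gives an identity between expansions of forms of the same weight, and hence an identity of forms. We may thus apply $\sigma'$ to it. The result expresses $f|\sigma'$ as the quotient obtained from $R/S$ by applying $\rho$ to the scalars and replacing each $E_\alpha$ by $E_{\alpha D_\rho\sigma'}$. Applying first $\sigma$ and then $\rho$ expresses $\rho(f|\sigma)$ in the same way, with $E_{\alpha\sigma D_\rho}$. This proves (\ref{CuspsGal}).
\end{proof}

\begin{lem}\label{Aux}
Put $\gamma=\wp\prod_bE_{(0,b)}$, where $b$ runs over the non-zero elements of $(\frn)/(N)$. Then $\gamma$ is a form of level $\Gamma_0(\wp)$, weight $Q-1$ and type $0$, with expansion in $1+\wp A_{(\wp)}[[u]]$. For any $\sigma\in\GL_2(A)$ outside $\Gamma_0(\wp)$, we have $v(\gamma|\sigma)=1$.
\end{lem}
\begin{proof}
We have $(0,b)\sigma=(b\sigma_{21},b\sigma_{22})$. If $\wp\mid\sigma_{21}$, then $\sigma$ permutes the factors $E_{(0,b)}$. Otherwise $b\sigma_{21}\neq0$ for every $b$, and (\ref{EqnXiUnit}) gives $v(\gamma|\sigma)=1$.

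The $\zeta_b$ which occur are the non-zero roots of $C_\wp(X)$. Their product is $\wp$, and they have positive valuation since $C_\wp\equiv\tau^d\bmod\wp$. Thus $v(\gamma-1)>0$ by (\ref{EqnXiUnit}). Finally, $\Gal(F/K)$ permutes the factors, so that $\gamma\in K[[u]]$.
\end{proof}

\begin{thm}\label{Trace}
Let $f$ be a form of level $\Gamma\cap\Gamma_0(\wp)$, weight $k$ and type $m$ with $f_\infty(x)\in K[[x]]$. Then there are an integer $c$ and forms $h_r$ $(r\geq0)$ of level $\Gamma$, weight $k+(q^d-1)p^r$ and type $m$ such that
\[
(h_r)_\infty(x)-f_\infty(x)\in\wp^{\,p^r-c}A_{(\wp)}[[x]].
\]
\end{thm}
\begin{proof}
Recall that $\SL_2(A)\to\SL_2(A/(N))$ is surjective. So for each line $\ell\subseteq(A/(\wp))^2$ we can choose $\sigma_\ell\in\Gamma(\frn)$ whose bottom row spans $\ell$. For the line $\ell_0$ spanned by $(0,1)$, we take $\sigma_{\ell_0}=1$. These matrices have determinant one and represent $(\Gamma\cap\Gamma_0(\wp))\backslash\Gamma$. Hence
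\[
h_r=\sum_\ell(f\gamma^{p^r})|\sigma_\ell
\]
has the required level, weight and type, and each summand is independent of the choice of $\sigma_\ell$.

For $\rho\in\Gal(F/K)$, any lift of $D_\rho^{-1}\sigma_\ell D_\rho$ to $\SL_2(A)$ lies in $\Gamma(\frn)$, and its bottom row spans $\ell D_\rho$. By Lemma \ref{Cusps} (\ref{CuspsGal}), the automorphism $\rho$ permutes the summands. Thus $h_r\in K[[u]]$.

By Lemma \ref{Cusps} (\ref{CuspsBdd}), there is an integer $c$ with $v(f|\sigma_\ell)\geq-c$ for all $\ell$. In characteristic $p$ we have
\[
h_r-f=f(\gamma-1)^{p^r}+\sum_{\ell\neq\ell_0}(f|\sigma_\ell)(\gamma|\sigma_\ell)^{p^r},
\]
so Lemma \ref{Aux} gives $h_r-f\in\wp^{\,p^r-c}A_{(\wp)}[[u]]$. Both forms have expansions in $x$, and the theorem follows from (\ref{EqnXU}).
\end{proof}

\begin{thebibliography}{Gek2}

\bibitem[Dal]{Dalal}
T. Dalal: \emph{Existence of an integral basis for Drinfeld modular forms of level $\Gamma_0(\frn)$}, preprint (2026), arXiv:2612.29223.

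\bibitem[Gek1]{Gek_Moduln}
E.-U. Gekeler: \emph{Zur Arithmetik von Drinfeld-Moduln}, Math. Ann. \textbf{262} (1983), 167--182.

\bibitem[Gek2]{Gek_Coeff}
E.-U. Gekeler: \emph{On the coefficients of Drinfeld modular forms}, Invent. Math. \textbf{93} (1988), 667--700.

\bibitem[Gos1]{Goss_MF}
D. Goss: \emph{Modular forms for $\bF_r[T]$}, J. Reine Angew. Math. \textbf{317} (1980), 16--39.

\bibitem[Gos2]{Goss_v}
D. Goss: \emph{A construction of $\mathfrak{v}$-adic modular forms}, J. Number Theory \textbf{136} (2014), 330--338.

\bibitem[Hat]{Hattori}
S. Hattori: \emph{Duality of Drinfeld modules and $\wp$-adic properties of Drinfeld modular forms}, J. Lond. Math. Soc. (2) \textbf{103} (2021), 35--70. Statements are cited from arXiv:1706.07645.

\bibitem[Igu]{Igusa}
J. Igusa: \emph{On the algebraic theory of elliptic modular functions}, J. Math. Soc. Japan \textbf{20} (1968), 96--106.

\bibitem[Kat]{Katz}
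N. M. Katz: \emph{$p$-adic properties of modular schemes and modular forms}, in Modular functions of one variable III, Lecture Notes in Math. \textbf{350}, Springer, 1973, 69--190.

\bibitem[NR]{NR}
M.-H. Nicole and G. Rosso: \emph{Familles de formes modulaires de Drinfeld pour le groupe g\'en\'eral lin\'eaire}, arXiv:1805.08793.

\bibitem[Ser]{Serre}
J.-P. Serre: \emph{Formes modulaires et fonctions z\^eta $p$-adiques}, in Modular functions of one variable III, Lecture Notes in Math. \textbf{350}, Springer, 1973, 191--268.

\bibitem[Shi]{Shimura}
G. Shimura: \emph{Introduction to the arithmetic theory of automorphic functions}, Iwanami Shoten and Princeton University Press, 1971.

\bibitem[Val]{Valentino}
M. Valentino: \emph{Atkin-Lehner theory for Drinfeld modular forms and applications}, arXiv:2012.08480.

\bibitem[Vin]{Vincent}
C. Vincent: \emph{On the trace and norm maps from $\Gamma_0(\mathfrak{p})$ to $\GL_2(A)$}, J. Number Theory \textbf{142} (2014), 18--43.

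\end{thebibliography}

\end{document}
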